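\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\set}[2]{\ensuremath{\{ #1 \>|\> #2 \}}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\liebrack{\ensuremath{[\,\cdot\, , \cdot\,]}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Stability of the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an anticommutative algebra in which the Jacobi identity holds up to
$r$ terms involving scalar multilinear forms becomes a Lie algebra after adding $r$
dimensions and changing the multiplication by a tensor of slice rank $O(r^6)$.
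The field and the dimension are arbitrary. Consequently, a finite algebra which
satisfies the Jacobi identity on a positive proportion of triples agrees with a
Lie algebra on a positive proportion of pairs.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be an anticommutative algebra over a field $K$, with Jacobian
$$
J(x,y,z) = [[x,y],z] + [[y,z],x] + [[z,x],y] .
$$
We say that $J$ has \textit{rank at most $r$} if it is a sum of at most $r$ maps, each
of which has, up to a permutation of $x,y,z$, one of the shapes
\begin{equation}\label{shapes}
\lambda(x)B(y,z), \qquad \omega(x,y)D(z), \qquad \sigma(x,y,z)v .
\end{equation}
Here $\lambda$, $\omega$, $\sigma$ are multilinear forms with values in $K$, while $B$
and $D$ are multilinear maps with values in $L$, and $v \in L$. No symmetry is required
of them. In finite dimension this is the partition rank \cite{naslund} of $J$, viewed as
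a tensor of order $4$.

Our starting point is the class of $\omega$-Lie algebras of Nurowski \cite{nurowski},
in which
$$
J(x,y,z) = \omega(x,y)z + \omega(y,z)x + \omega(z,x)y ,
$$
so that the rank is at most $3$. Zusmanovich \cite{zus} proved that, in finite dimension
and characteristic $\ne 2,3$, such an algebra either is Lie or has an abelian subalgebra
of codimension at most $3$. Classifications over the complex numbers followed, in
dimensions $3$ and $4$ in \cite{clz, cz}, and in all finite dimensions in \cite{cny}.
Thus this particular relaxation of the Jacobi identity does not lead far from Lie
algebras.

One may hope that another relaxation by scalar forms would do better. Indeed, as soon as
general operators $D$ are allowed in (\ref{shapes}), the algebras need not be anywhere
near abelian. If $L$ is a subspace of codimension $d$ in a Lie algebra, then the
projection of the bracket to $L$ has Jacobian of rank at most $3d$. For reductive
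decompositions these projections were studied by Sagle \cite{sagle}. Their resemblance
to $\omega$-Lie algebras is noticed in \cite{zus}, where it is suspected to be
superficial. Other examples are Hom-Lie algebras whose twisting map differs from the
identity by a map of finite rank, and zero components of $2$-term $L_\infty$-algebras
with differential of finite rank.

We show that projections of Lie algebras are, up to a bounded error, all there is.
\emph{If the Jacobian of $L$ has rank at most $r$, then $L \oplus K^r$ carries a Lie
bracket which agrees with the multiplication of $L$ on a subspace of codimension
$O(r^6)$, modulo a subspace of dimension $O(r^6)$.} This holds over every field and in
every dimension, finite or infinite. The converse is also true, and the Lie algebra
obtained is unique up to commensurability.

Over a finite field, bounded partition rank is equivalent to vanishing with probability
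bounded away from zero. So we also obtain the structure of algebras which satisfy the
Jacobi identity for, say, one percent of triples. Statements of this sort go back to
Neumann's theorem on groups with many commuting pairs \cite{neumann}; see \cite{es} for
nilpotency of class two, and \cite{ls} for identities of residually finite algebras. The
nearest problem we know of is that of Gowers and Long \cite{gl}, who studied
cancellative operations which are associative on a positive proportion of triples. Such
an operation need not agree with a group law on a positive proportion of pairs
\cite{green}. We will see that the corresponding statement is false for bilinear
associativity too, while for the Jacobi identity it is true. Stability in the rank
metric has been studied for representations of a given Lie algebra \cite{bbg, bachner};
in our situation the Lie algebra itself has to be found.

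The paper is arranged as follows. In \S\ref{sec-close} we define closeness of two
multiplications and prove the easy converse. The next four sections are the four steps
of the main proof, which uses only linear algebra. In \S\ref{sec-bil} the terms
$\omega(x,y)D(z)$ are absorbed by adjoining new elements. In \S\ref{sec-four} an identity
in four variables lets us control the Jacobian when one of its arguments is a product.
In \S\ref{sec-corr} we correct the multiplication so as to allow two such arguments, and
in \S\ref{sec-gen} we show that this suffices to generate a Lie algebra.
\S\ref{sec-almost} treats subspaces of Lie algebras which are almost closed under the
bracket, as needed for uniqueness. The main theorems are collected in \S\ref{sec-main}.
The examples in \S\ref{sec-ex} show that extra dimensions are necessary and that
associativity is unstable, and \S\ref{sec-quest} lists some open questions.

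\section*{Notation and conventions}

Unless stated otherwise, $K$ is any field, and vector spaces may have infinite dimension.
Except in Proposition \ref{assoc} and the remark following it, all multiplications are
bilinear and satisfy $[x,x]=0$. Hence $J$ is an alternating trilinear map. The Jacobian
of a second multiplication $\liebrack'$ is denoted by $J'$. For subspaces $X,Y,Z$, the
symbols $[X,Y]$ and $J(X,Y,Z)$ stand for the linear spans of the corresponding values.
We write $\ad a$ for the map $z \mapsto [a,z]$. If $E$ is a vector space, $L \oplus E$ is
considered as an algebra in which $L$ is a subalgebra and $E$ annihilates everything.

We often use the following fact: a linear map which sends a subspace of codimension $a$
into a subspace of dimension $b$ has rank at most $a+b$.

\section{Close multiplications}\label{sec-close}

\begin{definition}
Two multiplications $\liebrack$ and $\liebrack'$ on the same vector space are
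\textit{$k$-close} if there are subspaces $U$ and $F$ with $\codim U + \dim F \le k$ such
that
$$
[x,y] - [x,y]' \in F \quad \text{for all } x,y \in U .
$$
\end{definition}

Intersecting the subspaces $U$ and adding the subspaces $F$, one sees that closeness
satisfies the triangle inequality. Up to a factor of $2$, the least possible $k$ is the
slice rank of the difference of the two multiplications.

\begin{lemma}\label{converse}
If the multiplication of $L \oplus E$ is $k$-close to a Lie bracket, then the Jacobian of
$L$ has rank at most $12k$.
\end{lemma}

\begin{proof}
Let $\liebrack'$ be the Lie bracket, $\nu(x,y) = [x,y]-[x,y]'$, and $p$ a projection onto
$U$. The equality
$$
\nu(x,y) = \nu(px,py) + \nu(x-px,y) + \nu(px,y-py)
$$
presents $\nu$ as a sum of at most $2k$ terms of the shapes $\omega(x,y)v$,
$\lambda(x)D(y)$, $\lambda(y)D(x)$. Therefore
$$
[[x,y],z] - [[x,y]',z]' = \nu([x,y],z) + [\nu(x,y),z]'
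$$
is a sum of at most $4k$ terms of the shapes (\ref{shapes}). Sum over cyclic
permutations, restrict the arguments to $L$, and project the values to $L$.
\end{proof}

\section{Bilinear forms}\label{sec-bil}

First we put the terms of the second shape in (\ref{shapes}) into alternating form. In
characteristic $\ne 2,3$ one could simply average over permutations. The following
argument works over any field.

\begin{lemma}\label{symm}
Suppose the Jacobian of $L$ has rank at most $r$. Then there are subspaces
$U,F \subseteq L$ and $E \subseteq \End(L)$, with each of $\codim U$, $\dim F$, $\dim E$
at most $r$, and an alternating bilinear map $\omega: L \times L \to E$, such that
\begin{equation}\label{cyclic}
J(x,y,z) \equiv \omega(x,y)z + \omega(y,z)x + \omega(z,x)y \pmod F
\end{equation}
for all $x,y,z \in U$.
\end{lemma}

\begin{proof}
Fix a presentation of $J$ by at most $r$ terms (\ref{shapes}). Let $U_0$ be the common
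kernel of the forms $\lambda$, let $\mathcal D$ be the span of the operators $D$, and let
$F$ be the span of the vectors $v$. Then $\codim U_0 + \dim \mathcal D + \dim F \le r$,
and there are bilinear maps $\alpha,\beta,\gamma: L \times L \to \mathcal D$ such that
$$
J(x,y,z) \equiv \alpha(x,y)z + \beta(y,z)x + \gamma(z,x)y \pmod F
$$
for $x,y,z \in U_0$. For such elements, the equalities $J(x,y,z) = J(y,z,x)$ and
$J(x,x,z) = 0$ give
\begin{gather}
(\alpha-\gamma)(x,y)z + (\beta-\alpha)(y,z)x + (\gamma-\beta)(z,x)y \in F , \label{s1} \\
\alpha(x,x)z + \big(\beta(x,z) + \gamma(z,x)\big)x \in F . \label{s2}
\end{gather}

For a subspace $X \subseteq U_0$, let $\Delta(X) \subseteq \mathcal D$ be the span of
$$
(\alpha-\gamma)(x,y), \quad (\beta-\alpha)(x,y), \quad \alpha(x,x)
\qquad (x,y \in X).
$$
Modulo $\Delta(X)$, the maps $\alpha,\beta,\gamma$ coincide on $X \times X$ and are
alternating there. Hence, for $x,y,z \in X$, the three operators in (\ref{s1}) and the
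two operators in (\ref{s2}) belong to $\Delta(X)$.

Consider the subspaces $X \subseteq U_0$ satisfying
\begin{equation}\label{budget}
\dim (U_0/X) + \dim \Delta(X) \le \dim \mathcal D .
\end{equation}
The space $U_0$ is one of them. Let $U$ be one for which $\dim \Delta(U)$ is least. Then
$\codim U \le r$. We claim that $\Delta(U)U \subseteq F$.

Otherwise there is a linear form $\theta$ on $L$, vanishing on $F$, such that the pairing
$$
\Delta(U) \times U \to K, \qquad (D,z) \mapsto \theta(Dz)
$$
has rank $l>0$. Its left kernel $\Delta'$ and right kernel $U'$ have codimension $l$ in
$\Delta(U)$ and $U$ respectively. Apply $\theta$ to (\ref{s1}). Taking $x,y \in U'$ and
$z \in U$, we get $(\alpha-\gamma)(x,y) \in \Delta'$. Taking $y,z \in U'$ and $x \in U$,
we get $(\beta-\alpha)(y,z) \in \Delta'$. Likewise (\ref{s2}), with $x \in U'$ and
$z \in U$, gives $\alpha(x,x) \in \Delta'$. So $\Delta(U') \subseteq \Delta'$. Thus $U'$
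satisfies (\ref{budget}) and contradicts the choice of $U$. This proves the claim.

Let $E$ be a complement to $\Delta(U)$ in $\mathcal D$, and $p$ a projection of $L$ onto
$U$. Define $\omega(x,y)$ as the $E$-component of $\alpha(px,py)$. It is alternating, and
(\ref{cyclic}) follows from the claim.
\end{proof}

Now we reverse the projection construction described in the introduction, making the
operators from $E$ inner.

\begin{corollary}\label{adjoin}
Suppose the Jacobian of $L$ has rank at most $r$. Then the multiplication of
$L \oplus K^r$ is $2r$-close to a multiplication $\liebrack'$ for which there are
subspaces $U$, $F'$ with
$$
\codim U \le 2r, \qquad \dim F' \le 2r, \qquad J'(U,U,U) \subseteq F' .
$$
\end{corollary}

\begin{proof}
Take $U$, $F$, $E$, $\omega$ from Lemma \ref{symm}. Choose a linear surjection
$\rho: K^r \to E$ and a linear section $\iota$ of it. For $x,y \in L$ and $a,b \in K^r$
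put
$$
[x+a,y+b]' = [x,y] - \rho(a)y + \rho(b)x + \iota\,\omega(x,y) .
$$
On $L \times L$ the two multiplications agree modulo $K^r$, so they are $2r$-close. For
$x,y,z \in L$ we have
$$
[[x,y]',z]' \equiv [[x,y],z] - \omega(x,y)z \pmod{K^r} .
$$
By (\ref{cyclic}), we may take $F' = F \oplus K^r$.
\end{proof}

\section{An identity in four variables}\label{sec-four}

The next identity is well known; it is the Bianchi identity for the Jacobian. For
$\omega$-Lie algebras it becomes \cite[Lemma 3.3]{zus}, the main tool of that paper, and
it plays the same role here.

\begin{lemma}
In any anticommutative algebra,
\begin{equation}\label{four}
\begin{split}
[J(x,y,z),t] &- [J(x,y,t),z] + [J(x,z,t),y] - [J(y,z,t),x] \\
={}& J([x,y],z,t) - J([x,z],y,t) + J([x,t],y,z) \\
   &+ J([y,z],x,t) - J([y,t],x,z) + J([z,t],x,y) .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Expand the right-hand side by the formula
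$$
J([a,b],c,d) = [[[a,b],c],d] - [[[a,b],d],c] - [[a,b],[c,d]] .
$$
The six terms of the last kind cancel in pairs. The other twelve, grouped according to
their last factor, form the left-hand side.
\end{proof}

The subspace $U$ of Corollary \ref{adjoin} is not a subalgebra, so we need information
about the Jacobian on products.

\begin{lemma}\label{one}
Let $U,F$ be subspaces of an algebra $L$ such that $\codim U \le s$, $\dim F \le s$, and
$J(U,U,U) \subseteq F$. Then there are subspaces $X \subseteq V$ and $G$ of $L$ such that
$\codim X \le 8s^2$, $\dim G \le 8s^2$, and
\begin{equation}\label{stage}
[X,L] \subseteq V, \qquad J(X,X,V) \subseteq G, \qquad [J(X,X,X),L] \subseteq G .
\end{equation}
\end{lemma}

\begin{proof}
Put $V = U + [U,U]$ and $F_0 = \set{v \in F}{[v,U] \subseteq F}$. Choose the following
three families, each having at most $s$ members:
\begin{itemize}
\item elements $c_l$ which span $L$ modulo $U$;
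\item pairs $x_i,y_i \in U$ such that the $[x_i,y_i]$ span $V$ modulo $U$;
\item pairs $t_j,\theta_j$, where $t_j \in U$ and $\theta_j$ is a linear form on $L$
vanishing on $F$, such that
$F_0 = \set{v \in F}{\theta_j([v,t_j]) = 0 \text{ for all } j}$.
\end{itemize}
Let $X$ consist of those $z \in U$ for which, for all $i,j,l$,
\begin{gather}
[z,c_l],\ [z,x_i],\ [z,y_i],\ [z,t_j] \in U , \label{x1} \\
J(x_i,y_i,z) = 0 , \label{x2} \\
\theta_j([F,z]) = 0, \qquad \theta_j(J(c_l,z,t_j)) = 0 . \label{x3}
\end{gather}
These are at most $4s^2$, $s^2$, and $2s^2$ linear conditions respectively (note that
$J(x_i,y_i,z) \in F$). So $\codim X \le s + 7s^2 \le 8s^2$. Put
$$
G = F + \sum_l [F,c_l] + \sum_i \big([F,x_i] + [F,y_i]\big)
      + \sum_{i,l} K\,J(c_l,x_i,y_i) .
$$
Then $\dim G \le s + 4s^2$. The inclusion $[X,L] \subseteq V$ follows from (\ref{x1}).

Write (\ref{four}) for $x = x_i$, $y = y_i$ and $z,t \in X$. On the left, the first two
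terms vanish by (\ref{x2}), and the other two lie in $[F,y_i] + [F,x_i]$. On the right,
the four middle terms lie in $F$ by (\ref{x1}), and the last one lies in
$J(L,x_i,y_i) \subseteq G$. Hence $J([x_i,y_i],z,t) \in G$. Since
$J(U,X,X) \subseteq F$, this proves $J(X,X,V) \subseteq G$.

Now write (\ref{four}) for $x,y,z \in X$ and $t = t_j$, and apply $\theta_j$. The last
three terms on the left are annihilated by (\ref{x3}). On the right, the three terms in
which $t_j$ is inside the product lie in $F$ by (\ref{x1}). The other three lie in
$J(L,X,t_j)$, and $\theta_j$ vanishes on this space by (\ref{x3}) and the inclusion
$J(U,X,t_j) \subseteq F$. Hence $\theta_j([J(x,y,z),t_j]) = 0$ for all $j$, that is,
$J(x,y,z) \in F_0$. Finally, $[F_0,L] \subseteq F + \sum_l [F,c_l] \subseteq G$.
\end{proof}

\section{Correcting the multiplication}\label{sec-corr}

To allow two arguments of the Jacobian to be products, we change the multiplication.
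The Jacobi identity for a triple $x,y,w$ tells us what $[[x,y],w]$ ought to be. The point
of the next proof is that this prescription depends only on $[x,y]$ and $w$, and is
alternating in them, modulo elements whose adjoint maps have small rank. Such elements
play the role of elements with few conjugates in Neumann's argument \cite{neumann}.

\begin{lemma}\label{two}
Let $X \subseteq V$ and $G$ be subspaces of an algebra $L$ satisfying
{\rm (\ref{stage})}, with $\codim X \le m$ and $\dim G \le m$, where $m \ge 1$. Then
there is a multiplication $\liebrack'$ on $L$, $m$-close to the given one, and there are
subspaces $Y \subseteq W$ and $N$, such that $\codim Y \le 20m^3$, $\dim N \le m$, and
$$
[Y,W]' \subseteq W, \qquad [Y,N]' = 0, \qquad J'(Y,W,W) \subseteq N .
$$
\end{lemma}

\begin{proof}
\textit{Step 1: operators of small rank.}
For $x,y \in X$ and $w \in V$ define a linear map $T_{x,y,w}: L \to L$ by
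$$
T_{x,y,w}(z) = J([x,y],w,z) - [J(x,y,w),z] .
$$
Write (\ref{four}) for $x,y,z \in X$ and $t = w$. By (\ref{stage}), the term
$[J(x,y,z),w]$ lies in $G$, and so do the three terms on the right in which $w$ is inside
the product. The remaining six terms give
\begin{equation}\label{T-cyclic}
T_{x,y,w}(z) + T_{y,z,w}(x) + T_{z,x,w}(y) \in G .
\end{equation}
Fix $x,y,w$. The elements $z \in X$ with $[x,z],[y,z] \in X$ form a subspace of
codimension at most $3m$ in $L$. For such $z$, (\ref{stage}) gives
$T_{y,z,w}(x) \in G + [G,x]$ and $T_{z,x,w}(y) \in G + [G,y]$. So, by (\ref{T-cyclic}),
$T_{x,y,w}(z)$ lies in the space $G + [G,x] + [G,y]$ of dimension at most $3m$. Thus
\begin{equation}\label{T-rank}
\operatorname{rank} T_{x,y,w} \le 6m .
\end{equation}

\textit{Step 2: the subspaces $W$ and $N$.}
Put $W = X + [X,X] \subseteq V$. Choose $x_i,y_i \in X$, where $1 \le i \le n$ and
$n \le m$, such that the elements $w_i = [x_i,y_i]$ form a basis of $W$ modulo $X$. Put
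$$
g_{ij} = J(x_i,y_i,w_j) \in G, \qquad T_{ij} = T_{x_i,y_i,w_j} ,
$$
so that
\begin{equation}\label{adg}
\ad g_{ij} = J(w_i,w_j,\,\cdot\,) - T_{ij} .
\end{equation}
Let $N$ be the span of all $g \in G$ for which $\ad g$ has rank at most $14m^2$.

By (\ref{stage}), an element of $J(X,X,X)$ lies in $G$, and its adjoint map has rank at
most $m$. By (\ref{T-rank}) and (\ref{adg}), the adjoint maps of $g_{ii}$ and of
$g_{ij} + g_{ji}$ have rank at most $12m$. Hence
\begin{equation}\label{n1}
J(X,X,X) \subseteq N, \qquad g_{ii} \in N, \qquad g_{ij} + g_{ji} \in N .
\end{equation}
Next, let $x,y \in X$, and write $[x,y] = u + \sum_i a_i w_i$ with $u \in X$ and
$a_i \in K$. Then
\begin{equation}\label{n2}
J(x,y,w_j) - \sum_i a_i g_{ij} \in N .
\end{equation}
Indeed, this element lies in $G$, and its adjoint map equals
$$
J(u,w_j,\,\cdot\,) - T_{x,y,w_j} + \sum_i a_i T_{ij} .
$$
The first summand sends $X$ into $G$, so the rank of the whole map is at most
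$2m + 6m + 6m^2 \le 14m^2$.

\textit{Step 3: the new multiplication.}
Choose an alternating bilinear map $\nu: L \times L \to G$ such that $\nu(X,L) = 0$ and
$\nu(w_i,w_j) = g_{ij}$ for $i<j$. By (\ref{n1}), $\nu(w_i,w_j) \equiv g_{ij} \pmod N$
for all $i,j$. The multiplication
$$
[a,b]' = [a,b] - \nu(a,b)
$$
is $m$-close to the old one, and coincides with it when one of the factors lies in $X$.
For $x,y \in X$ and $w \in W$ we therefore have
$$
J'(x,y,w) = J(x,y,w) - \nu([x,y],w) .
$$
This lies in $N$ by (\ref{n1}) if $w \in X$, and by (\ref{n2}) if $w = w_j$. So
\begin{equation}\label{xxw}
J'(X,X,W) \subseteq N .
\end{equation}
For $i<j$ and $z \in X$ we have
\begin{align*}
J'(w_i,w_j,z)
&= J(w_i,w_j,z) - [g_{ij},z] - \nu([w_j,z],w_i) - \nu([z,w_i],w_j) \\
&\in T_{ij}(z) + G .
\end{align*}
Hence the restriction of $J'(w_i,w_j,\,\cdot\,)$ to $X$ has rank at most $7m$.

\textit{Step 4: the subspace $Y$.}
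Let $Y$ consist of those $z \in X$ for which
$$
[z,w_i] \in W \ \text{ for all } i, \qquad [z,N] = 0, \qquad
J'(w_i,w_j,z) = 0 \ \text{ for all } i<j .
$$
The space $N$ has a basis of at most $m$ elements whose adjoint maps have rank at most
$14m^2$. Therefore
$$
\codim Y \le m + m^2 + 14m^3 + 7m\binom{m}{2} \le 20m^3 .
$$
Clearly $[Y,W]' \subseteq W$ and $[Y,N]' = 0$. Since $W$ is spanned by $X$ and the $w_i$,
the inclusion $J'(Y,W,W) \subseteq N$ follows from (\ref{xxw}) and the last condition
defining $Y$.
\end{proof}

\section{Generating a Lie algebra}\label{sec-gen}

No further corrections or losses of dimension are needed.

\begin{lemma}\label{generate}
Let $Y \subseteq W$ and $N$ be subspaces of an algebra $L$ such that
$$
[Y,W] \subseteq W, \qquad [Y,N] = 0, \qquad J(Y,W,W) \subseteq N .
$$
Then there is a Lie bracket $\liebrack_*$ on $L$ such that
$[a,b]_* \equiv [a,b] \pmod N$ for all $a,b \in Y$.
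\end{lemma}

\begin{proof}
First we reduce to the case $N \subseteq W$. Write $N = (N \cap W) \oplus N_1$, and let
$\pi$ be a projection of $L$ with kernel $N_1$ whose image contains $W$. The
multiplication $[a,b]' = \pi[a,b]$ agrees with the old one modulo $N$, and agrees with it
exactly on $Y \times W$. Since $[N_1,Y] = 0$, for $y \in Y$ and $a,b \in W$ we get
$J'(y,a,b) = \pi J(y,a,b) \in N \cap W$. So the hypotheses hold for $\liebrack'$ with
$N \cap W$ in place of $N$.

Assume from now on that $N \subseteq W$. Define subspaces
\begin{gather*}
P = \set{a \in W}{[a,W] \subseteq W, \ [a,N] \subseteq N} , \\
Q = \set{a \in P}{J(a,P,P) \subseteq N} .
\end{gather*}
Then $Y \subseteq Q \subseteq P$. For $a \in P$, $y \in Y$ and $w \in W$, the element
$$
[[a,y],w] = J(a,y,w) - [[y,w],a] - [[w,a],y]
$$
lies in $W$, and it lies in $N$ if $w \in N$. Also $[a,y] \in W$. Hence
$[P,Y] \subseteq P$.

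Next we show that $[Q,Y] \subseteq Q$. Let $a \in Q$, $y \in Y$, $b,c \in P$, and write
(\ref{four}) for the quadruple $a,y,b,c$. Each Jacobian on the left has $a$ or $y$ among
its arguments, so the left-hand side lies in $[N,P] \subseteq N$. On the right, the terms
$$
J([a,b],y,c), \quad J([a,c],y,b), \quad J([b,c],a,y)
$$
lie in $J(Y,W,W) \subseteq N$. The terms $J([y,b],a,c)$ and $J([y,c],a,b)$ lie in
$J(a,P,P) \subseteq N$, because $[P,Y] \subseteq P$. So the remaining term
$J([a,y],b,c)$ lies in $N$, as required.

Put $S_1 = Y$, $S_{n+1} = [S_n,Y]$ and $S = \sum_{n \ge 1} S_n$. By the above,
$S \subseteq Q$, whence
\begin{equation}\label{S}
[S,N] \subseteq N, \qquad J(S,S,S) \subseteq N .
\end{equation}
We claim that $[S,S_n] \subseteq S + N$ for all $n$. For $n=1$ this holds by the
definition of $S$. If it holds for $n$, then for $a \in S$, $b \in S_n$, $y \in Y$,
$$
[[b,y],a] = J(b,y,a) - [[y,a],b] - [[a,b],y] \in N + [S,S_n] + [S+N,Y] ,
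$$
and this is contained in $S+N$. Thus $[S,S] \subseteq S+N$.

Let $M$ be a complement to $S \cap N$ in $S$, so that $S + N = M \oplus N$. Let $p$ be a
projection of $L$ onto $M$ which vanishes on $N$, and put
$$
[a,b]_* = p[pa,pb] \qquad (a,b \in L).
$$
For $a \in S+N$ we have $pa \in S$ and $a - pa \in N$. Together with (\ref{S}) and
$[S,S] \subseteq S+N$, this gives $[a,b]_* \equiv [a,b] \pmod N$ for $a,b \in S$, and then
$[[a,b]_*,c]_* \equiv [[a,b],c] \pmod N$ for $a,b,c \in M$. By (\ref{S}), the Jacobian of
$\liebrack_*$ on $M$ takes values in $M \cap N = 0$. So $(L,\liebrack_*)$ is the direct
sum of the Lie algebra $M$ and the abelian algebra $\operatorname{Ker} p$.
\end{proof}

\section{Almost subalgebras}\label{sec-almost}

For uniqueness we need a fact about ordinary Lie algebras. It is similar in spirit to the
results on almost invariant subspaces in \cite{kp}.

\begin{proposition}\label{almost}
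Let $U$ be a subspace of a Lie algebra, $V = U + [U,U]$, and $\dim (V/U) \le k$. Then $V$
contains a subalgebra $S$ such that $\dim \big(U/(U \cap S)\big) \le k^2 + k$.
\end{proposition}

\begin{proof}
For a subspace $X \subseteq U$ put $W(X) = U + [X,X]$. Among the subspaces $X$ with
$\dim (W(X)/X) \le k$, which include $U$, choose one for which $\dim (W(X)/U)$ is least.
Write $W = W(X)$. We claim that $[W,X] \subseteq V$.

Otherwise there is a linear form $\theta$ vanishing on $V$ such that the pairing
$$
W \times X \to K, \qquad (w,z) \mapsto \theta([w,z])
$$
is nonzero. Its left kernel $W'$ contains $U$, so it has finite rank $l>0$. Let $X'$ be
its right kernel. For $x,y \in X'$ and $z \in X$, the Jacobi identity gives
$$
\theta([[x,y],z]) = -\theta([[y,z],x]) - \theta([[z,x],y]) = 0 .
$$
Hence $W(X') \subseteq W'$. As $W'$ and $X'$ have codimension $l$ in $W$ and $X$, we get
$\dim (W(X')/X') \le k$ and $W(X') \ne W$, contrary to the choice of $X$.

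By the claim, the bracket induces a linear map $X \to \Hom(W/X,V/W)$. Its kernel has
codimension at most $k^2$ in $X$, hence at most $k^2+k$ in $U$. This kernel is contained
in $S = \set{w \in W}{[w,W] \subseteq W}$, which is a subalgebra by the Jacobi identity.
\end{proof}

\section{Main theorems}\label{sec-main}

\begin{theorem}\label{main}
Let $L$ be an anticommutative algebra of any dimension over any field $K$. If its
Jacobian has rank at most $r$, then the multiplication of $L \oplus K^r$ is
$(10r)^6$-close to a Lie bracket. Conversely, if the multiplication of $L \oplus E$ is
$k$-close to a Lie bracket for some space $E$, then the Jacobian of $L$ has rank at most
$12k$.
\end{theorem}

\begin{proof}
We may assume $r \ge 1$. Apply in succession Corollary \ref{adjoin}, Lemma \ref{one} with
$s = 2r$, Lemma \ref{two} with $m = 8s^2 = 32r^2$, and Lemma \ref{generate}, each to the
multiplication obtained so far on the space $L \oplus K^r$. By the triangle inequality,
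the resulting Lie bracket is $k$-close to the initial multiplication, where
$$
k = 2r + m + (20m^3 + m) = 2r + 64r^2 + 655360r^6 \le (10r)^6 .
$$
The converse is Lemma \ref{converse}.
\end{proof}

Any two Lie brackets provided by Theorem \ref{main} are $2(10r)^6$-close. By the next
theorem they are commensurable, so $L$ determines its Lie algebra up to subalgebras of
bounded codimension and quotients by ideals of bounded dimension.

\begin{theorem}\label{unique}
Let $L_1$ and $L_2$ be Lie algebras on the same vector space whose brackets are
$k$-close. Then there are subalgebras $S_i \subseteq L_i$ of codimension at most $k^2+2k$,
and ideals $I_i$ of $S_i$ of dimension at most $k$, such that $S_1/I_1 \cong S_2/I_2$.
\end{theorem}

\begin{proof}
Let $U$ and $F$ be as in the definition of closeness. In the Lie algebra
$L_1 \times L_2$ consider the subspaces
$$
\widetilde U = \set{(u,u)}{u \in U}, \qquad R = \set{(a,b)}{a-b \in F} .
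$$
Then $\widetilde U + [\widetilde U,\widetilde U] \subseteq R$ and
$\dim (R/\widetilde U) \le k$. By Proposition \ref{almost}, there is a subalgebra
$S \subseteq R$ which contains a subspace of codimension at most $k^2+k$ in
$\widetilde U$. Its projections $S_1$, $S_2$ have codimension at most $k^2+2k$. The sets
$I_1 = \set{a}{(a,0) \in S}$ and $I_2 = \set{b}{(0,b) \in S}$ are ideals of $S_1$ and
$S_2$, and they are contained in $F$. Both $S_1/I_1$ and $S_2/I_2$ are isomorphic to
$S/(I_1 \times I_2)$.
\end{proof}

\begin{corollary}\label{rigid}
If, in Theorem {\rm \ref{unique}}, $L_1$ is finite-dimensional, simple, and has no proper
subalgebra of codimension at most $k^2+2k$, then $L_2 \cong L_1$.
\end{corollary}

\begin{proof}
We have $S_1 = L_1$ and $\dim L_1 > k$, so $I_1 = 0$. Comparing dimensions, we get
$S_2 = L_2$ and $I_2 = 0$.
\end{proof}

The last theorem makes no assumption on the shape of the Jacobian. It relies on two known
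results. Let $T$ be a $d$-linear form on finite-dimensional spaces, and let $Z(T)$ be the
set of $(d-1)$-tuples $(x_1,\dots,x_{d-1})$ for which $T(x_1,\dots,x_{d-1},\,\cdot\,)=0$.
\begin{itemize}
\item Over $\mathbb F_q$, if $Z(T)$ has density $\varepsilon$, then the partition rank of
$T$ is at most $C_d \log_q (1/\varepsilon)$, where $C_d$ depends only on $d$
(Chen and Ye \cite[Theorem 1.1]{cy}).
\item Over an algebraically closed field, the partition rank of $T$ is at most
$(2^{d-1}-1)\codim Z(T)$ (Cohen and Moshkovitz \cite[Corollary 3]{cm}).
\end{itemize}

\begin{theorem}\label{prob}
There is an absolute constant $C$ such that the following holds for every
finite-dimensional anticommutative algebra $L$ over $K$.
\begin{enumerate}
\item Let $K = \mathbb F_q$, and let the Jacobi identity hold for a proportion
$\varepsilon$ of the triples in $L^3$. Then, for some $r \le C\log_q(1/\varepsilon)$, there
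is a Lie bracket $\liebrack_*$ on $L \oplus K^r$ such that $[x,y]_* = [x,y]$ for a
proportion at least
$$
\exp\big(-C \log^6(1/\varepsilon)\big)
$$
of the pairs in $L^2$.
\item Let $K$ be algebraically closed, and let the triples satisfying the Jacobi identity
form a subvariety of codimension $c$ in $L^3$. Then the multiplication of
$L \oplus K^{7c}$ is $(70c)^6$-close to a Lie bracket.
\end{enumerate}
\end{theorem}

\begin{proof}
The rank $r$ of $J$ is the partition rank of the form
$T(x,y,z,\theta) = \theta(J(x,y,z))$ on $L^3 \times L^*$, and $Z(T)$ is the set of triples
satisfying the Jacobi identity. So (ii) follows at once from Theorem \ref{main}.

In case (i) we have $r \le C_4\log_q(1/\varepsilon)$. Take the Lie bracket of Theorem
\ref{main}, with subspaces $U$ and $F$ such that $\codim U + \dim F \le k = (10r)^6$. A
proportion at least $q^{-k}$ of the elements $x \in L$ lie in $U$. For each such $x$, the
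map $y \mapsto [x,y]_* - [x,y]$ has rank at most $k$. So the two products coincide on a
proportion at least $q^{-2k}$ of the pairs, and
$$
2k\log q \le 2(10C_4)^6 (\log 2)^{-5} \log^6(1/\varepsilon) .
$$
This proves (i).
\end{proof}

In place of the recent paper \cite{cy} one can use the earlier bound of Moshkovitz and
Zhu \cite[Theorem 2]{mz}, which is weaker by a logarithmic factor. It gives (i) with the
corresponding loss in $r$, and with exponent $7$ in place of $6$.

\section{Two examples}\label{sec-ex}

The extra dimensions in Theorem \ref{main} cannot be dispensed with, even for the
identity
\begin{equation}\label{omega-D}
J(x,y,z) = \omega(x,y)Dz + \omega(y,z)Dx + \omega(z,x)Dy
\end{equation}
with a single scalar form $\omega$ and a single operator $D$.

\begin{proposition}
For every $k$ there is a finite-dimensional complex algebra $L$ satisfying
{\rm (\ref{omega-D})} whose multiplication is not $k$-close to any Lie bracket on $L$.
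\end{proposition}

\begin{proof}
Write $sl_n(\mathbb C) = L \oplus \mathbb C v$ as a vector space, and let $\pi$ be the
projection onto $L$. Denoting the bracket of $sl_n$ by $\liebrack_*$, define the
multiplication and the form $\omega$ on $L$ by $[x,y]_* = [x,y] + \omega(x,y)v$. Applying
$\pi$ to the Jacobi identity of $sl_n$, we get (\ref{omega-D}) with $Dz = \pi[z,v]_*$.

Suppose the multiplication of $L$ is $k$-close to the bracket of a Lie algebra $L'$. Then
the brackets of $L' \oplus \mathbb C$ and $sl_n$ are $(k+2)$-close. It is classical that
a proper subalgebra of $sl_n(\mathbb C)$ has codimension at least $n-1$. So for large $n$
Corollary \ref{rigid} gives $L' \oplus \mathbb C \cong sl_n$, which is impossible, as
$sl_n$ has no center.
\end{proof}

The analogue of Theorem \ref{main} for associativity is false. The rank of the associator
$(xy)z - x(yz)$, and closeness of two products, are defined as before. The construction
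below resembles the one in \cite[\S 2]{es}, which serves a different purpose.

\begin{proposition}\label{assoc}
For every $k$ and every field $K$ there is a finite-dimensional algebra $A$ with
associator of rank $1$ such that, for any space $E$, the multiplication of $A \oplus E$
is not $k$-close to an associative one.
\end{proposition}

\begin{proof}
Let $V$ be a space of dimension $n>5k$ with a nondegenerate bilinear form
$\langle\,\cdot\,,\cdot\,\rangle$, and let $y \mapsto \bar y$ be an isomorphism of $V$
onto another space $\overline V$. On $A = V \oplus (V \otimes V) \oplus \overline V$ put
$$
xy = x \otimes y, \qquad (x \otimes y)z = \langle x,z \rangle \bar y
\qquad (x,y,z \in V),
$$
all other products of the three summands being zero. The associator of three elements
with $V$-components $x,y,z$ equals $\langle x,z \rangle \bar y$, so it has rank $1$.

Suppose an associative product $\circ$ on $A \oplus E$ is $k$-close to the given one,
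with subspaces $U$ and $F$. Put $\nu(a,b) = ab - a \circ b$. Then
\begin{equation}\label{ass}
(xy)z - x(yz) = \nu(xy,z) + \nu(x,y) \circ z - \nu(x,yz) - x \circ \nu(y,z) .
\end{equation}
The space $V_0 = U \cap V$ has dimension at least $n-k > n/2$, so we can fix
$x,z \in V_0$ with $\langle x,z \rangle \ne 0$. As $y$ runs over $V_0$, the left-hand side
of (\ref{ass}) runs over a space of dimension at least $n-k > 4k$. The right-hand side
stays in the sum of $F \circ z$, $x \circ F$, and the images of $\nu(\,\cdot\,,z)$ and
$\nu(x,\,\cdot\,)$. Each of these four spaces has dimension at most $k$, a contradiction.
\end{proof}

Over $\mathbb F_q$ these algebras are associative on a proportion at least $1/q$ of
triples. By \cite[Theorem 1.1]{cy} with $d=3$, two products on $A \oplus \mathbb F_q^r$
which agree on a proportion $\delta$ of the pairs in $A^2$ are
$(r + C_3\log_q(1/\delta))$-close. So the associative analogue of Theorem \ref{prob}(i)
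fails as well, with any bounds independent of the dimension.

\section{Further questions}\label{sec-quest}

\begin{question}
Can the bound $(10r)^6$ in Theorem {\rm \ref{main}} be replaced by $O(r)$?
\end{question}

We have no reason to think that the exponent $6$ is optimal. By Lemma \ref{converse}, a
linear bound would be best possible. It would give the proportion $\varepsilon^{O(1)}$ in
Theorem \ref{prob}(i). A natural first case is the bound in Proposition \ref{almost}.

\begin{question}
Which other identities are stable in the sense of Theorem {\rm \ref{main}}?
\end{question}

This continues \cite[Question 4]{zus}, which asks for $\omega$-analogues of other classes
of algebras. The obstruction in Proposition \ref{assoc} is a form which pairs two
variables never multiplied with each other in the associative law. In the Jacobi
identity every pair is multiplied, which is what makes Corollary \ref{adjoin} possible.

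\begin{question}
Does Theorem {\rm \ref{prob}(i)} extend to finite anticommutative rings?
\end{question}

Our proof uses complements to subspaces at several points, and these are not available
over $\mathbb Z/p^n\mathbb Z$.

\begin{thebibliography}{BBG}

\bibitem[B]{bachner} B. Bachner,
\emph{Uniform rank metric stability of Lie algebras and groups}, arXiv:2408.15614.

\bibitem[BBG]{bbg} T. Bauer, G. Blachar and B. Greenfeld,
\emph{Rank-stability of polynomial equations}, arXiv:2401.04676.

\bibitem[CY]{cy} Q. Chen and K. Ye,
\emph{Partition rank and analytic rank over finite field}, arXiv:2611.30721.

\bibitem[CLZ]{clz} Y. Chen, C. Liu and R. Zhang,
\emph{Classification of three-dimensional complex $\omega$-Lie algebras},
Port. Math. \textbf{71} (2014), 97--108; arXiv:1305.5089.

\bibitem[CZ]{cz} Y. Chen and R. Zhang,
\emph{Simple $\omega$-Lie algebras and $4$-dimensional $\omega$-Lie algebras over
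$\mathbb C$}, Bull. Malays. Math. Sci. Soc. \textbf{40} (2017), 1377--1390.

\bibitem[CNY]{cny} Z. Chen, J. Ni and J. Yu,
\emph{The classification of $\omega$-Lie algebras}, arXiv:2211.09026.

\bibitem[CM]{cm} A. Cohen and G. Moshkovitz,
\emph{Partition and analytic rank are equivalent over large fields}, arXiv:2102.10509.

\bibitem[ES]{es} S. Eberhard and P. Shumyatsky,
\emph{Probabilistically nilpotent groups of class two}, arXiv:2108.02021.

\bibitem[GL]{gl} W.T. Gowers and J. Long,
\emph{Partial associativity and rough approximate groups},
Geom. Funct. Anal. \textbf{30} (2020), 1583--1647; arXiv:1904.08732.

\bibitem[G]{green} B. Green,
\emph{On a conjecture of Gowers and Long}, arXiv:1911.11866.

\bibitem[KP]{kp} D. Kazhdan and A. Polishchuk,
\emph{Almost invariant subspaces and operators}, arXiv:2107.08085.

\bibitem[LS]{ls} M. Larsen and A. Shalev,
\emph{Residually finite dimensional algebras and polynomial almost identities},
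arXiv:2005.11594.

\bibitem[MZ]{mz} G. Moshkovitz and D.G. Zhu,
\emph{Quasi-linear relation between partition and analytic rank}, arXiv:2211.05780.

\bibitem[Na]{naslund} E. Naslund,
\emph{The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$},
arXiv:1701.04475.

\bibitem[Ne]{neumann} P.M. Neumann,
\emph{Two combinatorial problems in group theory},
Bull. London Math. Soc. \textbf{21} (1989), 456--458.

\bibitem[Nu]{nurowski} P. Nurowski,
\emph{Deforming a Lie algebra by means of a $2$-form},
J. Geom. Phys. \textbf{57} (2007), 1325--1329.

\bibitem[S]{sagle} A.A. Sagle,
\emph{On anti-commutative algebras and general Lie triple systems},
Pacific J. Math. \textbf{15} (1965), 281--291.

\bibitem[Z]{zus} P. Zusmanovich,
\emph{$\omega$-Lie algebras},
J. Geom. Phys. \textbf{60} (2010), 1028--1044; arXiv:0812.0080.

\end{thebibliography}

\end{document}
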